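\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\K{\mathbb K}
\def\sL{\mathscr L}
\def\dif{\mathrm d}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Heat kernels for diffusions with jumps]{A short proof of heat kernel estimates for non-symmetric diffusion operators with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hu, Xie and Zhang constructed and estimated the heat kernel of a time-dependent elliptic operator perturbed by a Kato class drift and a non-local operator of stable type. We give a short proof of their theorem. The jumps are treated as translations, so that the whole Duhamel series is dominated by one Gaussian convolved with a geometric series of finite measures. The argument needs only the Gaussian Kato condition for the construction, and no cancellation condition on the jump kernel.
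\end{abstract}

\maketitle

\section{Introduction}

A Markov process on $\R^d$ that both diffuses and jumps is described infinitesimally by a diffusion matrix, a drift and a jump kernel. When these data are rough, one may try to build the transition density directly from the generator. We consider, for $d\geq2$ and $\alpha\in(0,2)$, the operator
$$
\sL_t:=\sL^a_t+\sL^{b,\kappa}_t,\qquad \sL^a_tf(x):=\tfrac12\,a(t,x):\nabla^2f(x),
$$
where $A:B=\sum_{i,j}A_{ij}B_{ij}$ and
\begin{align*}
\sL^{b,\kappa}_tf(x)&:=b(t,x)\cdot\nabla f(x)+\int_{\R^d}D_zf(x)\frac{\kappa(t,x,z)}{|z|^{d+\alpha}}\dif z,\\
D_zf(x)&:=f(x+z)-f(x)-1_{|z|\leq1}\,z\cdot\nabla f(x).
\end{align*}
All coefficients are Borel measurable. The function $\kappa$ is bounded and may change sign, and we put $k:=\|\kappa\|_\infty$. The matrix $a$ is symmetric and satisfies the following condition.
\begin{enumerate}
\item[{\bf (H$^a$)}] For some $c_1>0$, $c_2\geq1$ and $\beta\in(0,1)$,
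$$
|a(t,x)-a(t,y)|\leq c_1|x-y|^\beta,\qquad c_2^{-1}\mathbb I\leq a(t,x)\leq c_2\mathbb I .
$$
\end{enumerate}

The estimates and the conditions on $b$ are expressed through
$$
\xi_{\lambda,\gamma}(t,x):=t^{(\gamma-d)/2}\e^{-\lambda|x|^2/t},\qquad
\eta_{\sigma,\gamma}(t,x):=t^{\gamma/2}\big(|x|+\sqrt t\,\big)^{-d-\sigma}.
$$
Extend $b$ by zero to negative times. Let $N_\lambda(\delta)$, $K_\sigma(\delta)$ and $\bar K_\sigma(\delta)$ be the values of
$$
\sup_{t,x,\pm}\int_0^\delta\!\!\int_{\R^d}|b(t\pm s,x+y)|\,\omega(s,y)\,\dif y\,\dif s
$$
for $\omega=\xi_{\lambda,-1}$, $\eta_{\sigma,\sigma-1}$ and $\eta_{\sigma,0}$, respectively. One writes $b\in\K_\sigma$ if $K_\sigma(0+)=0$, $b\in\bar\K_\sigma$ if $\bar K_\sigma(1)<\infty$, and $b\in\K_\infty$ if $N_\lambda(0+)=0$ for every $\lambda>0$. Since
\begin{equation}\label{xieta}
\xi_{\lambda,\gamma}\leq C_{\lambda,\sigma}\,\eta_{\sigma,\sigma+\gamma},
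\end{equation}
we have $\K_2\subset\K_\infty$.

For $T\in(0,\infty]$ let $\D^T:=\{(t,x;s,y):0\leq t<s<t+T,\ x,y\in\R^d\}$. A function such as $\xi_{\lambda,\gamma}$ is regarded as a kernel on $\D^T$ by evaluating it at $(s-t,y-x)$. Operators act on kernels in the variable $x$, and
$$
(F\otimes G)(t,x;s,y):=\int_t^s\!\!\int_{\R^d}F(t,x;r,z)\,G(r,z;s,y)\,\dif z\,\dif r .
$$
Let $Z$ be the fundamental solution of $\sL^a$ (see Theorem \ref{TZ}). The heat kernel of $\sL$ is defined by Duhamel's equation
\begin{equation}\label{Du}
p=Z+p\otimes q,\qquad q(t,x;s,y):=\sL^{b,\kappa}_tZ(t,\cdot\,;s,y)(x).
\end{equation}
We write $P_{t,s}f(x):=\int p(t,x;s,y)f(y)\dif y$, and define $P^Z_{t,s}$ and $Q_{t,s}$ in the same way from $Z$ and $q$.

Our purpose is to give a simple proof of the following result, which contains the main theorem of Chen, Hu, Xie and Zhang \cite[Theorem 1.1]{CHXZ}.

\begin{theorem}\label{main}
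Assume {\bf (H$^a$)}, $k<\infty$ and $b\in\K_\infty$ (for instance, $b\in\K_2$). Exactly one continuous function $p$ on $\D^\infty$ satisfies \eqref{Du} and {\rm(1)} below. It also has properties {\rm(2)--(7)}. Here $T>0$ is arbitrary, and $C,\lambda_0>0$ may depend on $T$.
\begin{enumerate}[\rm(1)]
\item (Upper bound) $|p|\leq C(\xi_{\lambda_0,0}+k\,\eta_{\alpha,2})$ on $\D^T$.
\item (C-K equation) $\int p(t,x;r,z)\,p(r,z;s,y)\,\dif z=p(t,x;s,y)$ for $t<r<s$.
\item (Gradient estimate) $\nabla_xp$ is continuous, and $|\nabla_xp|\leq C(\xi_{\lambda_0,-1}+k\,\eta_{\alpha,1})$ on $\D^T$.
\item (Fractional derivative estimate) Suppose also that $b\in\K_1$ if $\alpha\leq1$, and that $b\in\bar\K_\alpha$ if $\alpha>1$. Then $|\Delta^{\alpha/2}p|\leq C\eta_{\alpha,0}$ on $\D^T$.
\item (Conservativeness) $P_{t,s}1=1$.
\item (Generator) $P_{t,s}f-f=\int_t^sP_{t,r}\sL_rf\,\dif r$ for $f\in C_b^2(\R^d)$.
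\item (Continuity) If $f$ is bounded and uniformly continuous, then $\|P_{t,s}f-f\|_\infty\to0$ as $s-t\to0$.
\end{enumerate}
Moreover, $\sL^{b,\kappa}_rp(r,\cdot\,;s,y)(z)$ is defined for almost every $(r,z)$, and
\begin{equation}\label{Du2}
p=Z+Z\otimes\sL^{b,\kappa}p\quad\text{on }\D^\infty.
\end{equation}
\end{theorem}

\begin{remark}\rm
In \cite{CHXZ} one assumes $b\in\K_2$ and, when $\alpha=1$, that $z\kappa(t,x,z)|z|^{-d-1}$ has integral zero on every annulus centered at the origin. Equation \eqref{Du2} is obtained there under the extra hypothesis of (4). The proof below has no use for these restrictions.
\end{remark}

The companion lower bound \cite[Theorem 1.3]{CHXZ} also follows quickly.

\begin{theorem}\label{lower}
In the setting of Theorem \ref{main}, suppose that $m_\kappa:=\inf_{t,x}\operatorname{ess\,inf}_z\kappa(t,x,z)\geq0$. Then for every $T>0$ there are $c,\lambda_1>0$ with $p\geq c\,(\xi_{\lambda_1,0}+m_\kappa\eta_{\alpha,2})$ on $\D^T$.
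\end{theorem}

Gaussian bounds for diffusions with drifts in the Kato class $\K_\infty$ go back to Q.~S.~Zhang \cite{Zh}. Symmetric diffusions with jumps were studied by Chen and Kumagai \cite{CK}. In the non-symmetric case, Duhamel series were used by Bogdan and Jakubowski \cite{BJ} and Chen and Hu \cite{CH} for gradient perturbations, and by Chen and Wang \cite{CW} and Wang \cite{W} for non-local perturbations; see the survey \cite{CZ}. In \cite{CHXZ} each term of the series is bounded by a Gaussian part plus a polynomial part. Carrying this bound through an induction takes four space-time convolution inequalities, one for each pairing of these parts with the drift or the jumps. The kernel is built for short times and then extended.

We keep polynomial kernels out of the iteration. A jump translates a Gaussian, and translation of the starting point commutes with right multiplication by any kernel. It is therefore enough to estimate one step applied to one Gaussian $h$. The estimate reads
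$$
h\otimes|q|\leq\pi*h,
$$
where $\pi$ is a measure on $\R^d$ of mass at most $1/2$ (Lemma \ref{key}). The $n$th term is then dominated by $\pi^{*n}*h$, on all of $\D^T$. The polynomial tail is read off at the end, because one of $n$ jumps must cover a fraction $1/n$ of the total displacement.

A second simplification concerns $Z$, for which we assume only the classical theory with smooth coefficients. We freeze $a$ along the segment from $(t,x)$ to $(s,y)$. This removes the singularities at both ends of the time integral at once, and the H\"older estimates of Levi's method are not needed.

Several ingredients come from earlier work. Majorants of the form ``kernel convolved with a series of convolution powers'' are the compound kernel estimates of Knopova and Kulik \cite{KK}, developed for pure jump operators. Lemma \ref{LG} is a pointwise form of \cite[Lemma 3.1]{Zh}; compare the 4G inequality of \cite{BSz}. Lemma \ref{LM}(i) is the familiar one-big-jump bound; compare \cite{BS}. A priori estimates for regularized coefficients, with freezing along the flow of the drift, appear in \cite{MPZ}. From \cite{CHXZ} we keep the series itself, the cut-off argument for continuity, the 3P inequality in the proof of (4), and the computation for (6).

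Section 2 contains the preliminary estimates, and Section 3 proves Theorem \ref{main}. Section 4 proves Theorem \ref{lower} and is not needed for Theorem \ref{main}. The Appendix constructs $Z$. We do not discuss the separate result of \cite{CHXZ} on truncated jump kernels.

Throughout,
$$
\tau:=s-t,\qquad u:=r-t,\qquad v:=s-r,\qquad \rho:=\eta_{\alpha,0}.
$$
We fix $T<\infty$ and work on $\D^T$. The notation $f\lesssim g$ means $f\leq Cg$, where $C$ may depend on $d,\alpha,T,\lambda$ and the coefficients, but not on the parameters $n,\eps,\vartheta$ used below. Measures are non-negative, and $\|\mu\|$ is the total mass of $\mu$.

\section{Preliminaries}

\subsection{Basic estimates}
For a fixed $\lambda>0$ put $g_t(x):=(\lambda/(\pi t))^{d/2}\e^{-\lambda|x|^2/t}$. These are probability densities, and $g_u*g_v=g_{u+v}$.

\begin{lemma}\label{LG}
For $u,v>0$, $\tau=u+v$ and $x,y\in\R^d$,
$$
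\frac{g_u(x)}{\sqrt u}\,\frac{g_{v/2}(y)}{\sqrt v}\lesssim\frac{g_\tau(x+y)}{\sqrt\tau}
\Big(1_{u\leq v}\,\xi_{\lambda/3,-1}(u,x)+1_{v<u}\,\xi_{\lambda/3,-1}(v,y)\Big).
$$
\end{lemma}

\begin{proof}
The powers of time are handled by $uv\geq\tau(u\wedge v)/2$. For the exponents, the Cauchy--Schwarz inequality gives
$$
\frac{|x+y|^2}{\tau}\leq\min\Big\{\frac{|x|^2}{u}+\frac{|y|^2}{v},\ \frac{|x|^2}{u+v/2}+\frac{2|y|^2}{v}\Big\}.
$$
Hence $|x|^2/u+2|y|^2/v-|x+y|^2/\tau$ is always at least $|y|^2/v$, and it is at least $|x|^2/(3u)$ when $u\leq v$.
\end{proof}

Say that a measure $\mu$ on $\R^d$ has \emph{type} $(M,A)$ if $\|\mu\|\leq M$ and $\mu(\dif z)\leq A|z|^{-d-\alpha}\dif z$ on $\R^d\setminus\{0\}$. An atom at the origin is allowed.

\begin{lemma}\label{LM}
Let $\mu$ have type $(M,A)$.
\begin{enumerate}[\rm(i)]
\item For $n\geq1$, $\mu^{*n}$ has type $(M^n,\,n^{d+\alpha+1}M^{n-1}A)$.
\item $\mu*g_\tau(x)\lesssim Mg_{4\tau}(x)+A\rho(\tau,x)$.
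\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $z=z_1+\dots+z_n\neq0$, then $|z_i|\geq|z|/n$ for some $i$. On this set $\mu(\dif z_i)\leq An^{d+\alpha}|z|^{-d-\alpha}\dif z_i$. Change variables from $z_i$ to $z$, integrate out the other $n-1$ variables, and sum over $i$.

(ii) If $|x|\leq\sqrt\tau$, use $\mu*g_\tau\leq Mg_\tau(0)$. Otherwise, splitting $\mu$ at $|z|=|x|/2$ gives the bound $Mg_\tau(x/2)+A(|x|/2)^{-d-\alpha}$.
\end{proof}

\subsection{Non-local derivatives of the diffusion kernel}
We call $Z$ a \emph{fundamental solution} of $\sL^a$ if, for every $(s,y)$, the function $U=Z(\cdot,\cdot\,;s,y)$ has the following properties. For $j=0,1,2$, $\nabla^jU$ is continuous on $[0,s)\times\R^d$ and bounded by $C\xi_{\lambda,-j}$ for some $C,\lambda>0$. Moreover,
\begin{equation}\label{back}
U(t,x)=U(r,x)+\int_t^r\sL^a_{r'}U(r',x)\,\dif r',\qquad t<r<s,
\end{equation}
and $U(t,x)\dif x\to\delta_y$ weakly as $t\uparrow s$. These are the usual properties of the kernel given by Levi's method, which is the kernel used in \cite{CHXZ}. The next result is known, and the Appendix gives a short proof.

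\begin{theorem}\label{TZ}
Under {\bf (H$^a$)}, $\sL^a$ has exactly one fundamental solution $Z$. For $j=0,1,2$, the kernel $\nabla^j_xZ$ is jointly continuous, and with $\lambda_*:=1/(8c_2)$,
\begin{equation}\label{Z1}
|\nabla_x^jZ|\lesssim\xi_{2\lambda_*,-j}\quad\text{on }\D^T.
\end{equation}
The kernel $Z$ is non-negative and satisfies the C-K equation and
\begin{equation}\label{Z2}
P^Z_{t,s}f-f=\int_t^sP^Z_{t,r}\sL^a_rf\,\dif r,\qquad f\in C^2_b(\R^d).
\end{equation}
Finally, $Z\gtrsim\tau^{-d/2}$ when $|y-x|^2\leq\tau$ and $\tau$ is small enough.
\end{theorem}

Until the Appendix, $\lambda$ is any fixed number in $(0,\lambda_*]$. Then $|\nabla^j_xZ|\lesssim\tau^{-j/2}g_{\tau/2}$. Define
\begin{align*}
\bar q&:=|b(t,x)|\,|\nabla_xZ|+k\int|D_zZ|\,\frac{\dif z}{|z|^{d+\alpha}},\\
Sf(x)&:=\int|f(x+z)+f(x-z)-2f(x)|\frac{\dif z}{|z|^{d+\alpha}}.
\end{align*}
Thus $|q|\leq\bar q$. Where $Sf$ is finite, $\Delta^{\alpha/2}f$ exists and $|\Delta^{\alpha/2}f|\lesssim Sf$. Put $\theta:=(2+\alpha)/4$, so that $1\vee\alpha<2\theta<2$, and let
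$$
\nu_\tau(\dif z):=\tau^{-\theta}\delta_0(\dif z)+1_{|z|^2>\tau}|z|^{-d-\alpha}\dif z .
$$
These measures decrease as $\tau$ increases, and $\|\nu_\tau\|\lesssim\tau^{-\theta}$ for $\tau<T$.

\begin{lemma}\label{Lq}
On $\D^T$ we have
\begin{gather}
\bar q\lesssim|b(t,x)|\,\tau^{-1/2}g_{\tau/2}+k\,\nu_\tau*g_\tau,\label{q1}\\
SZ\lesssim\rho,\qquad \nu_\tau*g_\tau\lesssim\tau^{\alpha/2-\theta}\rho.\label{q2}
\end{gather}
For fixed $(t,x)$, the kernel $q$ is continuous in $(s,y)$.
\end{lemma}

\begin{proof}
Note that $g_{\tau/2}(w+z)\lesssim g_\tau(w)$ for $|z|^2\leq\tau$. Let $\ell:=(1\wedge|z|)/\sqrt\tau$. If $|z|\leq1\wedge\sqrt\tau$, then $\ell\leq1$ and Taylor's formula gives $|D_zZ|\lesssim\ell^2g_\tau$. Otherwise $\ell\gtrsim1$, and we estimate the three terms of $D_zZ$ separately. In both cases
$$
|D_zZ|\lesssim\ell^{2\theta}g_\tau(y-x)+1_{|z|^2>\tau}\,g_\tau(y-x-z).
$$
Integration gives \eqref{q1}, and dominated convergence gives the continuity of $q$. In the same way, splitting at $|z|^2=\tau$ gives
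$$
SZ\lesssim\big(\tau^{-\alpha/2}\delta_0+1_{|z|^2>\tau}|z|^{-d-\alpha}\dif z\big)*g_\tau .
$$
Both parts of \eqref{q2} now follow from Lemma \ref{LM}(ii), since $g_{4\tau}\lesssim\tau^{\alpha/2}\rho$ by \eqref{xieta}.
\end{proof}

\subsection{Kato's class}
The construction uses one property of $N_\lambda$.

\begin{lemma}\label{LK}
For all $\lambda,\eps>0$ and all $(t,x)$,
$$
\int_0^\infty\e^{-u/\eps}\int|b(t\pm u,x+z)|\,\xi_{\lambda,-1}(u,z)\,\dif z\,\dif u\leq2N_\lambda(\eps).
$$
In particular, $N_\lambda(T)<\infty$ if $b\in\K_\infty$.
\end{lemma}

\begin{proof}
For $i\geq1$ we have $\xi_{\lambda,-1}(u+i\eps,\cdot)\leq g_{i\eps}*\xi_{\lambda,-1}(u,\cdot)$. So for every $i\geq0$ the interval $[i\eps,(i+1)\eps]$ contributes at most $\e^{-i}N_\lambda(\eps)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $q^n$ and $\bar q^n$ for the $\otimes$-powers, with $F\otimes q^0=F\otimes\bar q^0=F$, and put $N:=N_{\lambda/3}$. For a measure $\mu$ and a kernel $F$ let
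$$
(\mu*F)(t,x;s,y):=\int F(t,x+w;s,y)\,\mu(\dif w).
$$
For functions of $(\tau,y-x)$ this is ordinary convolution in space. For non-negative kernels, Tonelli's theorem gives
\begin{equation}\label{comm}
(\mu*F)\otimes G=\mu*(F\otimes G).
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $h_\eps(\tau,x):=\e^{\tau/\eps}\tau^{-1/2}g_\tau(x)$. There is a constant $C$, independent of $\eps>0$, such that the measure
$$
\pi_\eps(\dif z):=C\big(N(\eps)+k\eps^{1-\theta}\big)\delta_0(\dif z)+Ck\,\frac{\eps\wedge|z|^2}{|z|^{d+\alpha}}\,\dif z
$$
satisfies
\begin{equation}\label{iter}
h_\eps\otimes\bar q^n\leq\pi_\eps^{*n}*h_\eps\quad\text{on }\D^T,\qquad n\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comm} it suffices to treat $n=1$. By \eqref{q1}, Lemma \ref{LG} and $g_u*g_v=g_\tau$,
\begin{equation}\label{slice}
\int\frac{g_u(z-x)}{\sqrt u}\,\bar q(r,z;s,y)\,\dif z\lesssim B(r)\,\frac{g_\tau(y-x)}{\sqrt\tau}+k\,\frac{\nu_v*g_\tau(y-x)}{\sqrt u},
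\end{equation}
where
$$
B(r):=\int|b(r,z)|\Big(1_{u\leq v}\,\xi_{\lambda/3,-1}(u,z-x)+1_{v<u}\,\xi_{\lambda/3,-1}(v,y-z)\Big)\dif z .
$$
Multiply \eqref{slice} by $\e^{u/\eps}=\e^{\tau/\eps}\e^{-v/\eps}$ and integrate over $r\in(t,s)$. Since $\e^{-v/\eps}\leq\e^{-(u\wedge v)/\eps}$, Lemma \ref{LK} gives
$$
\int_t^s\e^{-v/\eps}B(r)\,\dif r\leq4N(\eps).
$$
In the jump term, $(\tau-v)^{-1/2}$ increases with $v$, while $\e^{-v/\eps}\nu_v$ decreases. By Chebyshev's integral inequality, the mean of their product is at most the product of their means. Hence, as measures,
$$
\int_0^\tau\frac{\e^{-v/\eps}\nu_v}{\sqrt{\tau-v}}\,\dif v\leq\frac2{\sqrt\tau}\int_0^\infty\e^{-v/\eps}\nu_v\,\dif v
\lesssim\frac1{\sqrt\tau}\Big(\eps^{1-\theta}\delta_0+\frac{\eps\wedge|z|^2}{|z|^{d+\alpha}}\dif z\Big).\qedhere
$$
\end{proof}

Clearly $\|\pi_\eps\|\downarrow0$ as $\eps\downarrow0$. Fix $\eps_0\in(0,T)$ with $\|\pi_{\eps_0}\|\leq1/2$. Call a kernel $F$ on $\D^T$ \emph{admissible} if $|F|\leq\mu*h_{\eps_0}$ for some finite measure $\mu$. By \eqref{comm} and \eqref{iter}, $F\otimes q$ is then admissible, and
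$$
|F|\otimes\bar q^n\leq2^{-n}\|\mu\|\,h_{\eps_0}(\tau,0).
$$
Iteration therefore shows that
\begin{equation}\label{uniq}
F\text{ admissible and }F=F_0+F\otimes q\quad\Longrightarrow\quad F=\sum_{n\geq0}F_0\otimes q^n .
\end{equation}

\begin{lemma}\label{LC}
If $F$ is admissible and continuous, then $F\otimes q$ is continuous.
\end{lemma}

\begin{proof}
Fix $(t_0,x_0;s_0,y_0)\in\D^T$ and a small $\delta>0$, and let $(t,x;s,y)$ stay within distance $\delta/2$ of this point. For $r\notin I:=[t_0+\delta,s_0-\delta]$ we have $u\wedge v<2\delta$. By \eqref{slice}, integrated against $\mu$, these times contribute $O(N(2\delta)+\delta^{1-\theta})$ to $F\otimes q$.

On $I\times\R^d$, the integrand is continuous in $(t,x;s,y)$. By Lemma \ref{Lq} it is dominated by
$$
C_\delta\big(|b(r,z)|\e^{-c|z|^2}+(1+|z|)^{-d-\alpha}\big)
$$
for some $c>0$, and this is integrable by Lemma \ref{LK}. So this part of the integral is continuous. Now let $\delta\to0$.
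\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence, {\rm(1)} and {\rm(3)}.}
For $j=0,1$ we have $|\nabla_x^jZ|\lesssim\tau^{(1-j)/2}h_\eps$. Since $u\leq\tau$, \eqref{iter} gives
\begin{equation}\label{terms}
|\nabla^j_xZ|\otimes\bar q^n\lesssim\e^{\tau/\eps}\tau^{-j/2}\,\pi_\eps^{*n}*g_\tau .
\end{equation}
Taking $\eps=\eps_0$, we see that the series
$$
p:=\sum_{n\geq0}Z\otimes q^n,\qquad G:=\sum_{n\geq0}(\nabla_xZ)\otimes q^n
$$
converge locally uniformly. They do not depend on $T$ or $\lambda$, their sums are continuous by Lemma \ref{LC}, and $p$ solves \eqref{Du}. By Fubini's theorem, the increment of $p$ along any segment in the $x$ variable is the line integral of $G$. Hence $G=\nabla_xp$.

For $\eps\leq\eps_0$, the measure $\pi_\eps$ has type $(1/2,Ck\eps)$. By Lemma \ref{LM}(i), $\sum_{n\geq0}\pi_\eps^{*n}$ has type $(2,C'k\eps)$. Sum \eqref{terms} with $\eps=\tau\wedge\eps_0$ and apply Lemma \ref{LM}(ii):
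$$
|\nabla_x^jp|\lesssim\tau^{-j/2}\big(g_{4\tau}+k\tau\rho\big),\qquad j=0,1.
$$
This is (1) and (3).

\medskip\noindent\emph{Uniqueness.}
Let $\tilde p$ satisfy \eqref{Du} and (1) with some exponent $\lambda_0$, and take $\lambda\leq\lambda_0\wedge\lambda_*$. A translation by at most $\sqrt\tau$ changes $\eta_{\alpha,2}(\tau,\cdot)$ by a bounded factor, so $\eta_{\alpha,2}(\tau,\cdot)\lesssim\eta_{\alpha,2}(\tau,\cdot)*g_\tau$. Also $\eta_{\alpha,2}(\tau,z)\leq(T\wedge|z|^2)|z|^{-d-\alpha}$, which is integrable. Thus $\tilde p$ is admissible, and $\tilde p=p$ by \eqref{uniq}.

\medskip\noindent\emph{Proof of {\rm(2)}.}
Fix $t,x$ and $r>t$, and put
$$
F:=1_{s>r}\,p(t,x;s,y),\qquad F_0:=1_{s>r}\int p(t,x;r,z)Z(r,z;s,y)\,\dif z .
$$
Applying $\sL^{b,\kappa}$ to the C-K equation for $Z$ gives
$$
q(r',z';s,y)=\int q(r',z';r,z)Z(r,z;s,y)\,\dif z,\qquad r'<r<s.
$$
Splitting the time integral in \eqref{Du} at $r$ therefore gives $F=F_0+F\otimes q$. By \eqref{uniq} and Fubini's theorem, for $s>r$,
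$$
p(t,x;s,y)=\int p(t,x;r,z)\sum_{n\geq0}(Z\otimes q^n)(r,z;s,y)\,\dif z,
$$
which is (2).

\medskip\noindent\emph{Proof of \eqref{Du2}.}
Let $\bar R:=\sum_{n\geq1}\bar q^n$. Since $h_{\eps_0}>0$ and $h_{\eps_0}\otimes\bar R<\infty$, we have $\bar R(r,z;s,y)<\infty$ for almost every $(r,z)$. We know that $\nabla p=\sum_n(\nabla Z)\otimes q^n$, and hence $D_wp=\sum_n(D_wZ)\otimes q^n$. Insert these series in the definition of $\sL^{b,\kappa}p$. With absolute values inside, the result is at most $\bar R$. So Fubini's theorem gives $\sL^{b,\kappa}p=\sum_{n\geq1}q^n$ wherever $\bar R<\infty$. Consequently $Z\otimes\sL^{b,\kappa}p=p-Z$.

\medskip\noindent\emph{Proof of {\rm(4)}.}
For $\sigma\geq\alpha$ we have the 3P inequality
\begin{equation}\label{3P}
\rho(u,x)\,\eta_{\sigma,0}(v,y)\lesssim\rho(u+v,x+y)\big(\eta_{\sigma,0}(u,x)+\eta_{\sigma,0}(v,y)\big).
\end{equation}
Indeed, let $M$ and $m$ be the larger and the smaller of $|x|+\sqrt u$ and $|y|+\sqrt v$. The left side is at most $M^{-d-\alpha}m^{-d-\sigma}$, and $|x+y|+\sqrt{u+v}\leq2M$.

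Now let $\sigma:=\alpha\vee1$. By Lemma \ref{Lq} and \eqref{xieta},
$$
\bar q\lesssim|b(t,x)|\,\tau^{(\sigma-1)/2}\eta_{\sigma,0}+k\tau^{\alpha/2-\theta}\rho.
$$
Apply \eqref{3P} to each of the two terms, and use $\int\rho(u,z)\dif z=Cu^{-\alpha/2}$. This gives
$$
\rho\otimes\bar q\lesssim\Big(\tau^{(\sigma-1)/2}\bar K_\sigma(\tau)+k\tau^{1-\theta}\Big)\rho .
$$
Since $\bar K_1=K_1$, the bracket tends to zero with $\tau$ under the hypothesis of (4). So $\rho\otimes\bar q\leq\rho/2$ on some $\D^\delta$. There, by \eqref{q2},
$$
Sp\leq\sum_{n\geq0}(SZ)\otimes\bar q^n\lesssim\rho.
$$
For $\delta\leq\tau<T$, use (2) with $r=t+\delta/2$, and then (1) and \eqref{3P}:
$$
Sp(t,x;s,y)\leq\int Sp(t,x;r,z)\,|p(r,z;s,y)|\,\dif z\lesssim\int\rho(1,z-x)\rho(1,y-z)\,\dif z\lesssim\rho(\tau,y-x).
$$

\medskip\noindent\emph{Proof of {\rm(5)} and {\rm(6)}.}
Let $f\in C_b^2(\R^d)$. By \eqref{q1}, $\int\bar q\,\dif y\lesssim(|b(t,x)|+k)\tau^{-\theta}$, which is integrable in $\tau$. We may therefore apply $\sL^{b,\kappa}$ under the integral in \eqref{Z2}:
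$$
Q_{r,s}f=\sL^{b,\kappa}_rf+\int_r^sQ_{r,r'}\sL^a_{r'}f\,\dif r' .
$$
Equation \eqref{Du} says that $P_{t,s}-P^Z_{t,s}=\int_t^sP_{t,r}Q_{r,s}\dif r$. Using this twice, we get
$$
P_{t,s}f-P^Z_{t,s}f=\int_t^sP_{t,r}\sL^{b,\kappa}_rf\,\dif r+\int_t^s\big(P_{t,r'}-P^Z_{t,r'}\big)\sL^a_{r'}f\,\dif r' .
$$
Fubini's theorem applies here because $|p|\otimes\bar q$ is admissible. Adding \eqref{Z2} proves (6), and the case $f=1$ is (5).

\medskip\noindent\emph{Proof of {\rm(7)}.}
For $\tau\leq\eps_0$, sum \eqref{terms} over $n\geq1$ with $\eps=\tau$. We obtain
\begin{equation}\label{close}
\tau^{d/2}|p-Z|+\int|p-Z|\,\dif y\lesssim\|\pi_\tau\|\longrightarrow0\qquad(\tau\to0).
\end{equation}
Since $P^Z_{t,s}1=1$, it follows that
$$
\|P_{t,s}f-f\|_\infty\lesssim\|\pi_\tau\|\,\|f\|_\infty+\int g_\tau(z)\,\|f(\cdot+z)-f\|_\infty\,\dif z\longrightarrow0 .\qedhere
$$
\end{proof}

\section{Proof of the lower bound}

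In this section $m_\kappa\geq0$, and we prove Theorem \ref{lower}.

\subsection{Positivity}
Replace $b$ and $\kappa$ by $b1_{|b|\leq n}$ and $\kappa1_{|z|>1/n}$. The corresponding kernels $q_n$ converge pointwise to $q$, and $|q_n|\leq\bar q$. By dominated convergence in the series, their heat kernels converge to $p$. We may thus assume that
$$
\sL^{b,\kappa}_tf(x)=\tilde b(t,x)\cdot\nabla f(x)+\int_{|z|>1/n}\big(f(x+z)-f(x)\big)\frac{\kappa(t,x,z)}{|z|^{d+\alpha}}\dif z
$$
with $\tilde b$ bounded.

Let $0\leq f\in C_c(\R^d)$ and $U(t,x):=P_{t,s}f(x)$, with $U(s,\cdot)=f$. By Theorem \ref{main}, $U$ is continuous on $[0,s]\times\R^d$ and vanishes at infinity uniformly in $t$, and $\nabla U$ is continuous for $t<s$. If $U$ takes a negative value, then $\e^tU$ attains a negative minimum at some $(t,x)$ with $t<s$. The negative part of $\sL^{b,\kappa}_rU(r,z)$ is at most
$$
\|\tilde b\|_\infty|\nabla U(r,z)|+k\int_{|w|>1/n}\big(U(r,z+w)-U(r,z)\big)^-\frac{\dif w}{|w|^{d+\alpha}} .
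$$
For $r$ near $t$ this function is bounded and continuous, and it vanishes at $(t,x)$. So \eqref{Du2} and the C-K equation for $Z$ give, as $\delta\downarrow0$,
$$
U(t,x)=P^Z_{t,t+\delta}U(t+\delta,\cdot)(x)+\int_t^{t+\delta}P^Z_{t,r}\sL^{b,\kappa}_rU(r,\cdot)(x)\,\dif r\geq\e^{-\delta}U(t,x)-o(\delta).
$$
This contradicts $U(t,x)<0$. Hence $p\geq0$.

\subsection{Lower bound estimate}
Put $R:=|y-x|$. By Theorem \ref{TZ} and \eqref{close}, there is $\tau_0>0$ such that $p\gtrsim\tau^{-d/2}$ when $R^2\leq\tau\leq\tau_0$. We chain this estimate as in \cite{FS}. Divide the segment from $(t,x)$ to $(s,y)$ into $n=\lceil T/\tau_0+9R^2/\tau\rceil$ equal parts. In the C-K equation, integrate only over the balls of radius $\frac13\sqrt{\tau/n}$ around the division points. This gives $p\geq c^n\tau^{-d/2}$, so that for some $\lambda_1>0$,
\begin{equation}\label{GL}
p\gtrsim\xi_{\lambda_1,0}\quad\text{on }\D^T.
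\end{equation}

It remains to prove $p\gtrsim\tau R^{-d-\alpha}$ when $m_\kappa>0$ and $R>2\sqrt\tau$. Let $B:=B(y,\sqrt\tau)$. Choose $f\in C_c^2(B)$ with $0\leq f\leq1$, $f=1$ on $B(y,\sqrt\tau/2)$ and $|\nabla^jf|\lesssim\tau^{-j/2}$ for $j=1,2$. Then $\sL_rf\geq0$ outside $B$, and
$$
\sL_rf\gtrsim m_\kappa\tau^{d/2}R^{-d-\alpha}\ \text{ on }B(x,\sqrt\tau),\qquad
|\sL_rf|\lesssim\tau^{-1}+\tau^{-1/2}|b|\ \text{ on }B .
$$
Let $0<\vartheta\leq\frac12\wedge\frac{\lambda_0}{8\lambda_1}$ and $u\leq\vartheta\tau$. By \eqref{GL}, $p(t,x;r,\cdot)$ has mass $\gtrsim1$ in $B(x,\sqrt\tau)$. By (1), for $z\in B$,
$$
p(t,x;r,z)\lesssim R^{-d}\e^{-\lambda_0R^2/(8u)}+kuR^{-d-\alpha}\leq\xi_{\lambda_1,0}(\tau,y-x)+k\vartheta\tau R^{-d-\alpha}.
$$
Integrating the bound that defines $N_1(T)$ over starting points in $B(y,2\sqrt\tau)$ shows that
$$
\int_t^{t+\vartheta\tau}\!\!\int_B|b(r,z)|\,\dif z\,\dif r\lesssim(\vartheta\tau)^{1/2}\tau^{d/2}.
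$$
Now use (2) and \eqref{GL}, and then (6) with $f(x)=0$:
$$
p(t,x;s,y)\gtrsim\tau^{-d/2}P_{t,t+\vartheta\tau}f(x)\geq\big(c\,m_\kappa-Ck\sqrt\vartheta\big)\,\vartheta\tau R^{-d-\alpha}-C\xi_{\lambda_1,0}(\tau,y-x).
$$
Fix $\vartheta$ so small that the bracket is positive. By \eqref{GL}, the last term can be absorbed into the left side. This proves Theorem \ref{lower}.\qed

\section{Appendix: proof of Theorem \ref{TZ}}

We use one classical fact. \emph{If $a$ satisfies {\bf (H$^a$)} and has bounded derivatives of all orders in $(t,x)$, then $\sL^a$ has a fundamental solution, and it is the transition density of the associated diffusion.} See \cite[Chapter IV, \S\S11--14]{LSU} and \cite[Chapter 6, \S\S4--5]{F}. This kernel is therefore non-negative and satisfies the C-K equation and, by It\^o's formula, \eqref{Z2}. We need no information about the constants in its Gaussian bounds.

\subsection{Freezing along a segment}
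Let $\varphi_A$ be the centered Gaussian density with covariance matrix $A$. Given $(t,x;s,y)$ and $j=0,1,2$, put
$$
w_r:=x+\frac u\tau(y-x),\qquad A_r:=\int_t^ra(r',w_{r'})\,\dif r',\qquad G_j(r,z):=(\nabla^j\varphi_{A_r})(x-z).
$$
Define $\Gamma_j(t,x;s,y):=G_j(s,y)$ and, for a matrix-valued kernel $H$,
$$
V_jH(t,x;s,y):=\frac12\int_t^s\!\!\int G_j(r,z)\,\big(a(r,z)-a(r,w_r)\big):H(r,z;s,y)\,\dif z\,\dif r .
$$
For any $\lambda\leq2\lambda_*$ we have $|G_j(r,z)|\lesssim u^{-j/2}g_u(z-x)$. The Brownian bridge identity
$$
g_u(z-x)\,g_v(y-z)=g_\tau(y-x)\,g_{uv/\tau}(z-w_r)
$$
gives, for $m\geq0$ and with $\mathcal B$ the Beta function,
\begin{equation}\label{bridge}
\begin{split}
&\int_t^s\!\!\int u^{-j/2}g_u(z-x)\,|z-w_r|^\beta\,v^{m\beta/2-1}g_v(y-z)\,\dif z\,\dif r\\
&\qquad=C_\lambda\,\mathcal B\big(1+\tfrac{\beta-j}2,\tfrac{(m+1)\beta}2\big)\,\tau^{((m+1)\beta-j)/2}g_\tau(y-x).
\end{split}
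\end{equation}
The Beta factor tends to zero as $m\to\infty$. By the ratio test, $\sum_m|V_2^mH|\lesssim\tau^{-1}g_\tau$ on $\D^T$ whenever $|H|\leq\tau^{-1}g_\tau$. In particular, taking $\lambda=2\lambda_*$, the series
$$
Z_j[a]:=\Gamma_j+\sum_{m\geq0}V_jV_2^m\Gamma_2
$$
converges locally uniformly, and
\begin{equation}\label{Zj}
|\Gamma_j|\lesssim\xi_{2\lambda_*,-j},\qquad|Z_j[a]-\Gamma_j|\lesssim\xi_{2\lambda_*,\beta-j}\quad\text{on }\D^T.
\end{equation}
The constants and the rate of convergence depend only on $d,T,c_1,c_2,\beta$.

\begin{lemma}\label{LA}
Under {\bf (H$^a$)}, every fundamental solution satisfies $\nabla^j_xZ=Z_j[a]$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Let $U=Z(\cdot,\cdot\,;s,y)$ and, for $t<r<s$,
$$
\Phi(r):=\int G_j(r,z)U(r,z)\,\dif z=\int\varphi_{A_r}(x-z)\nabla^jU(r,z)\,\dif z .
$$
The first expression gives $\Phi(s-)=\Gamma_j$, and the second gives $\Phi(t+)=\nabla^jU(t,x)$. The function $\Phi$ is locally Lipschitz, and $\partial_rG_j=\frac12a(r,w_r):\nabla_z^2G_j$ for almost every $r$. By \eqref{back} and two integrations by parts,
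$$
\Phi'(r)=-\frac12\int G_j(r,z)\,\big(a(r,z)-a(r,w_r)\big):\nabla^2U(r,z)\,\dif z .
$$
Choose $\lambda\leq2\lambda_*$ so small that $|\nabla^2U|\leq C\tau^{-1}g_\tau$. Then $\Phi'$ is integrable by \eqref{bridge}, and we obtain $\nabla^jU=\Gamma_j+V_j\nabla^2U$. Iterate this identity. The remainder $V_jV_2^m\nabla^2U$ tends to zero, again by \eqref{bridge}.
\end{proof}

The lemma proves uniqueness.

\subsection{Passage to the limit}
Let $a_n$ satisfy {\bf (H$^a$)} with the same constants as $a$, and suppose that $a_n(r,\cdot)\to a(r,\cdot)$ locally uniformly for almost every $r$. We claim that
\begin{equation}\label{conv}
Z_j[a_n](X_n)\to Z_j[a](X)\quad\text{whenever }X_n\to X\text{ in }\D^\infty.
\end{equation}
It suffices to check this term by term. For $G_j$ and $\Gamma_j$ it follows from bounded convergence in the integral defining $A_r$. It passes from one term to the next by the generalized dominated convergence theorem. Indeed, the integrands converge almost everywhere by induction. They are dominated by a constant multiple of the integrand in \eqref{bridge}, and these majorants converge almost everywhere together with their integrals.

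Taking $a_n=a$ in \eqref{conv} shows that $Z_j[a]$ is continuous. Next extend $a$ by $\mathbb I$ to negative times, and let $a_n$ be its mollification in $(t,x)$. These matrices converge in the required sense, by Lebesgue's differentiation theorem at a countable dense set of points $x$ and by equicontinuity in $x$.

Let $Z^{(n)}$ be the classical fundamental solution for $a_n$. By Lemma \ref{LA} and \eqref{conv}, $\nabla_x^jZ^{(n)}\to Z_j[a]$ locally uniformly, with the uniform bounds \eqref{Zj}. Thus $Z:=Z_0[a]$ satisfies $\nabla_x^jZ=Z_j[a]$ and \eqref{Z1}. Non-negativity, the C-K equation, \eqref{back} and \eqref{Z2} pass to the limit by dominated convergence.

For the terminal condition, integrate \eqref{back} for $Z^{(n)}$ in $x$ and let $r\uparrow s$. Since $\int\nabla_x^2Z^{(n)}\dif x=0$,
$$
\Big|\int Z^{(n)}(t,x;s,y)\,\dif x-1\Big|
=\frac12\Big|\int_t^s\!\!\int\big(a_n(r,x)-a_n(r,y)\big):\nabla_x^2Z^{(n)}(r,x;s,y)\,\dif x\,\dif r\Big|\lesssim\tau^{\beta/2}.
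$$
The same bound then holds for $Z$. Together with \eqref{Z1} it gives $Z(t,x;s,y)\dif x\to\delta_y$ as $t\uparrow s$. Finally, $\Gamma_0\gtrsim\tau^{-d/2}$ for $|y-x|^2\leq\tau$, so the lower bound for small $\tau$ follows from \eqref{Zj}.\qed

\end{document}
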